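# Separating Peer Effects from Correlated Effects in Groups of Equal Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear-in-means model with groups of a single size is the standard example in which peer effects cannot be separated from sorting and common shocks. We show that the joint distribution of the data separates them under a support condition. Each group draws its members independently from its own unknown distribution of observed and unobserved traits. With three or more members, the endogenous effect is identified whenever the group effects are bounded. Endogenous and contextual effects are both identified whenever the outcome is bounded on one side. No instrument, random assignment or exogenous covariate is needed. Boundedness can be relaxed to tails thinner than doubly exponential, and this threshold is sharp. With $S$ groups and bounded outcomes, the minimax rate of estimation is $1/\log\log S$. Our estimator attains this rate, and it converges polynomially under a condition on the observables.

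## 1 Introduction

Classmates, roommates and coworkers tend to behave alike. They may respond to one another's behavior (endogenous effects), respond to one another's characteristics (contextual effects), or simply have been sorted together into a common environment (correlated effects). Only the first mechanism multiplies the impact of a policy, so the distinction matters. Since Manski (1993) and Moffitt (2001), however, it has been understood that mean outcomes cannot separate the three when everyone in a group interacts with everyone else. The known remedies bring in further information, such as a network, variation in group size, an experiment, or a model of how groups form.

This paper asks whether the three effects can be separated when none of that information is available. We observe one cross-section of complete groups, all of size $n$. Each group draws its members independently from its own distribution of covariates and unobservables. These distributions may differ across groups in level, dispersion, shape, and the dependence between covariates and unobservables.

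We give two positive answers for $n\ge3$. First, the endogenous effect is identified if the group effects, meaning the means of the group distributions, are bounded. Individual shocks need only be integrable, and they may be normal. Second, the endogenous and contextual effects are both identified if the outcome is bounded above or below. In that case the group distributions are subject to no further restriction.

The argument rests on a difference between sorting and interaction. Under sorting, a group that can contain one member of some type can contain two, with the remaining members unchanged. Under interaction, replacing one member moves everybody's outcome. We show that if two values of the peer effects fit the same data, then alternating such replacements under the two values shifts the whole group by a fixed amount, over and over. The data must therefore have tails of a certain minimal thickness.

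We also establish the limits of these results. Groups of two do not suffice, the tail condition is sharp, and bounded group effects alone do not identify the contextual effects. Uniformly consistent estimation is possible, but in the worst case it is extremely slow: with bounded outcomes the optimal rate is $1/\log\log S$. The same estimator converges at rate at least $S^{-1/4}$ when, for instance, groups differ only in level and the shocks are skewed. Finally, the support restrictions behind our argument also identify peer effects on unobserved effort, and an entirely unknown interaction matrix.

**Related Literature**

Blume et al. (2011) and Angrist (2014) review the identification problem. For equal-sized groups with fixed effects, Kelejian et al. (2006) show that the usual estimators are inconsistent. Martellosio (2022) shows that neither first moments nor invariant statistics identify the parameters. Our results are compatible with these, since we use the full distribution and a restriction that is not invariant to shifts of the group effects.

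Positive results use intransitive networks (Bramoullé et al., 2009) or variation in group size (Lee, 2007; Davezies et al., 2009). Graham (2008) and Kuersteiner et al. (2023) compare variances across observed types of groups, and restrict how the variance of the group effects differs across them. The closest work is Pereda-Fernández (2017), who recovers the social multiplier from higher moments when both students and teachers are randomly assigned. Sorting has been accommodated by modeling group formation (Sheng and Sun, 2023) or by observing a second outcome (Kuersteiner et al., 2024). To our knowledge, no earlier result gives point identification with one group size, one outcome, no instrument and nonparametric sorting.

Several of our ideas have counterparts in the measurement error literature. Reiersøl (1950) traces nonidentification to normal components. Schwarz and Van Bellegem (2010) use a support restriction to separate a signal from normal noise of unknown variance. Lewbel (1997) builds instruments from higher moments. Our main result requires neither additive group effects nor any condition on normality.

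Section 2 sets out the model. Section 3 gives the identification results, their limits and the rates of estimation. Section 4 contains three extensions, and Section 5 concludes. All proofs are in the Appendix.

## 2 The Structural Model

We observe $S$ independent and identically distributed groups of $n$ members, and we drop the group index. Member $i$ has observed characteristics $x_i\in\mathbb R^K$, with $K\ge0$, and an unobserved type $\varepsilon_i$. A bar with subscript $-i$ denotes the average over the other $n-1$ members. As in the linear-quadratic games of Ballester et al. (2006), member $i$ chooses $y_i$ to maximize

$$(\bar x_{-i}'\gamma+\varepsilon_i)\,y_i-\tfrac12y_i^2+\lambda\,y_i\bar y_{-i}.$$

The best responses are

$$y_i=\lambda\bar y_{-i}+\bar x_{-i}'\gamma+\varepsilon_i.\tag{1}$$

Here $\lambda$ is the endogenous effect and $\gamma$ is the vector of contextual effects. We write $\psi=(\lambda,\gamma')'$, $w_i=(y_i,x_i')'$ and $p=K+1$.

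**Assumption 1.** $|\lambda|<1$.

This gives a unique equilibrium, displayed in (3) below. It is customary to write $\varepsilon_i$ as the sum of an own effect $x_i'\beta$, a group fixed effect and an independent error. We impose no such decomposition.

**Assumption 2.** *Each group has an unobserved probability distribution $F$ on $\mathbb R^p$. Given $F$, the vectors $(\varepsilon_i,x_i)$, $i=1,\dots,n$, are independent with distribution $F$.*

We call such vectors *conditionally i.i.d.* The law $\Pi$ of $F$ across groups is unknown. It describes all correlated effects, including sorting on observed and unobserved traits, teacher effects that interact with ability, and group-specific heteroskedasticity. Covariates may be endogenous.

By de Finetti's theorem, Assumption 2 holds when the members are $n$ terms of an infinite exchangeable sequence. It excludes deliberately balanced groups. It cannot be weakened to exchangeability of the $n$ members, because the residuals from (1) are then exchangeable at every value of $\psi$.

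A *structure* is a pair $(\psi,\Pi)$ satisfying Assumptions 1 and 2. Two structures are *equivalent* if they imply the same law of $(w_1,\dots,w_n)$. A parameter is *identified* in a class of structures if equivalent structures in that class share its value.

## 3 The Econometric Model and Identification Strategy

### 3.1 Reduced Form

Let $\iota$ be the first unit vector of $\mathbb R^p$, and let $\theta=\psi/(n-1+\lambda)$. The map $\psi\mapsto\theta$ is one-to-one. The first coordinate $\theta_1$ is strictly increasing in $\lambda$, and $1-n\theta_1>0$. Define

$$u_i=w_i-\iota\,\theta'\sum_{j=1}^n w_j.\tag{2}$$

By (1), the first coordinate of $u_i$ is $\{(n-1)\varepsilon_i-x_i'\gamma\}/(n-1+\lambda)$, and the others are $x_i$. Assumption 2 therefore says exactly that $u_1,\dots,u_n$ are conditionally i.i.d. Inverting (2) gives

$$w_i=u_i+\frac{\iota\,\theta'\sum_j u_j}{1-n\theta_1}.\tag{3}$$

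Let $\tilde u_i$ be computed from the same data at another value $\tilde\psi$. Then

$$\tilde u_i=u_i+\iota\,g'\sum_j u_j,\qquad g=(I-n\theta\iota')^{-1}(\theta-\tilde\theta),\qquad 1+ng_1=\frac{1-n\tilde\theta_1}{1-n\theta_1}>0.\tag{4}$$

Thus $g=0$ if and only if $\psi=\tilde\psi$, and $g_1=0$ if and only if $\lambda=\tilde\lambda$. The identification question is whether the transformation (4) can turn one conditionally i.i.d. vector into another.

Differences within a group cannot answer this question on their own, since $u_i-u_j=\tilde u_i-\tilde u_j=w_i-w_j$. Methods that remove the group effect by differencing thus discard the information we need.

### 3.2 Identification

**Assumption 3.** *(i) $n\ge3$. (ii) There is no $c\ne0$ such that $c'(w_1-w_2)=0$ almost surely.*

Condition (ii) rules out perfect collinearity within groups and involves only observables.

Call a random variable $Z$ *nearly bounded* if

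$$\mathbb E\exp\big(e^{t|Z|}\big)<\infty\quad\text{for every }t>0.$$

Bounded variables qualify, while normal variables do not. The *group effect* is $\mu=\mathbb E\{(\varepsilon_i,x_i')'\mid F\}$.

**Assumption 4.** $\mathbb E|w_1|<\infty$, *and $|\mu|$ is nearly bounded.*

In the customary specification with bounded covariates and mean-zero errors, Assumption 4 holds if the fixed effects lie in some bounded interval. The interval need not be known.

An example conveys the main idea. Take $n=3$ and $K=0$, and suppose that discrete data are consistent with both $\lambda=2/3$ and $\tilde\lambda=0$. Then $\tilde u_i=y_i=u_i+\sum_ju_j$. If a configuration of conditionally i.i.d. variables has positive probability, so does the configuration obtained by copying one member onto another. Table 1 applies this rule once under each structure.

*Table 1: Copying under two structures shifts the whole group*

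| Step | $u$ (for $\lambda=2/3$) | $\tilde u=y$ (for $\tilde\lambda=0$) |
|---|---|---|
| Start | $(1,0,0)$ | $(2,1,1)$ |
| Copy member 1 onto member 2 in $u$ | $(1,1,0)$ | $(3,3,2)$ |
| Copy member 3 onto member 2 in $\tilde u$ | $(5/4,1/4,1/4)$ | $(3,2,2)$ |

Every outcome has risen by one. The cycle can be repeated or reversed, so the outcome is unbounded in both directions. Each copy at worst squares the probability of the configuration, which is why doubly exponential tails appear.

A second argument is needed when the individual shocks are themselves unbounded. With $K=0$, let $V$ and $\tilde V$ be the sums of $u_i$ and $\tilde u_i$ over $i\ge2$. If group effects are bounded, the first structure makes $\mathbb E(\tilde V\mid V)$ linear up to a bounded term. The second structure does the same for $\mathbb E(V\mid\tilde V)$. The product of the two slopes turns out to exceed one, which is impossible unless $V$ is bounded. Copying then gives a contradiction.

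**Proposition 1.** *Suppose that Assumption 3 holds.*

*(i) $\lambda$ is identified in the class of structures satisfying Assumption 4.*

*(ii) If $\max(y_1,0)$ or $\max(-y_1,0)$ is nearly bounded, then $(\lambda,\gamma)$ is identified in the class of all structures.*

Part (ii) needs no moment condition on the covariates or the group distributions, and it covers any nonnegative outcome that satisfies (1). It does not cover an outcome censored at the ends of a scale, for which (1) fails. Both parts can be applied conditionally on group size and other observed features of the group.

### 3.3 The Limits of Identification

**Proposition 2.**

*(i) Let $n\ge3$ and $K=0$. For any distinct $\lambda,\tilde\lambda\in(-1,1)$ and any $t>0$, there are equivalent structures with these endogenous effects that satisfy Assumption 3, and in which the outcome and both group effects satisfy $\mathbb E\exp(e^{t|Z|})<\infty$.*

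*(ii) Let $n=2$ and $K=0$. Any two values of $\lambda$ belong to equivalent structures that have bounded outcomes and satisfy Assumption 3(ii).*

*(iii) Let $n\ge3$ and $K=1$. There are equivalent structures with bounded group effects that satisfy Assumptions 3 and 4 and have $\gamma\ne\tilde\gamma$.*

By part (i), "for every $t$" in the definition of near boundedness cannot be replaced by any fixed $t$. Part (iii) explains why Proposition 1(i) is silent about $\gamma$. When the outcome is unbounded, $\gamma$ requires something more, such as exogeneity of the covariates.

### 3.4 Estimation

Fix $n\ge3$, $K$, $\bar\lambda\in(0,1)$ and $L,\tau>0$. Let $\mathcal M$ be the class of structures with

$$|\lambda|\le\bar\lambda,\quad|\gamma|\le L,\quad|\mu|\le L,\quad\mathbb E|w_1|^2\le L^2,\quad\mathbb E|c'(w_1-w_2)|\ge\tau|c|\ \text{ for all }c.$$

Let $\mathcal M_b$ be the subclass in which also $|y_i|\le L$.

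For two laws of $(w_1,\dots,w_n)$, let $D(P,\tilde P)=\sup_A|P(A)-\tilde P(A)|$, where $A$ ranges over intersections of at most $2np$ closed half-spaces. Choose any structure in $\mathcal M$ whose distance $D$ from the empirical distribution is within $1/S$ of the infimum. Its parameter is our estimator $\hat\psi$. This minimum distance construction follows Devroye and Lugosi (2001). We use it to determine what is statistically possible and make no claim about computation.

**Proposition 3.** *There is a constant $C$ such that, with probability tending to one uniformly over the stated class,*

*(i) $|\hat\lambda-\lambda|\le C(\log\log S)^{-1/2}$ on $\mathcal M$;*

*(ii) $|\hat\psi-\psi|\le C/\log\log S$ on $\mathcal M_b$.*

*Conversely, suppose that $L$ is large enough and $\tau$ is small enough, given $n$ and $K$.*

*(iii) There is $c>0$ such that, for all large $S$, every estimator of $\lambda$ errs by at least $c/\log\log S$ with probability at least $1/3$ at some structure in $\mathcal M_b$.*

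The minimax rate for bounded outcomes is therefore $1/\log\log S$. We do not know whether the exponent in (i) is optimal for the larger class.

## 4 Extensions

### 4.1 Groups That Differ Only in Level

Proposition 3(iii) concerns the least favorable form of sorting. For simpler forms we can say more, without requiring the researcher to know that sorting is simple.

**Proposition 4.** *Let $n\ge4$.*

*(i) Suppose that $K=0$ and that the true structure has $\varepsilon_i=\alpha+\xi_i$, where the $\xi_i$ are i.i.d., nondegenerate and independent of $\alpha$. The law of $\alpha$ is arbitrary. Then every equivalent structure has the same $\lambda$ if and only if $\xi_i$ is not normal.*

*(ii) Suppose that the true structure is in $\mathcal M$, that $w_1-w_2$ is independent of $w_3-w_4$, and that $\mathbb E(c'\bar w_{-3}\mid w_1-w_2)$ is nonconstant for every $c\ne0$. Then $\hat\psi-\psi=O_p(S^{-1/4})$.*

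In part (i), the competing structures may involve any form of sorting. In part (ii), functions of the gap between two peers serve as instruments for $\bar w_{-3}$. Their validity follows from the independence condition, which concerns only observables. Both conditions on the $w_i$ hold in the setting of part (i) if $\xi_i$ has a finite nonzero third central moment, because $\operatorname{Cov}\{(y_1-y_2)^2,\bar y_{-3}\}$ is a nonzero multiple of that moment.

### 4.2 Unobserved Effort

Houndetoungan et al. (2024) specify a model in which peers affect effort, while the researcher sees effort plus a shock that does not spread to others. Their identification condition requires two individuals at network distance three, so it excludes complete groups. Consider that specification in a complete group without covariates:

$$y_i=e_i+\eta_i,\qquad e_i=\lambda\bar e_{-i}+\varepsilon_i,\qquad|\lambda|<1.$$

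**Proposition 5.** *Let $n\ge3$. Suppose that the pairs $(\varepsilon_i,\eta_i)$ are bounded and, given $F$, are i.i.d. with a support of the form $A_F\times B_F$. Suppose also that the diameter of $A_F$ is bounded away from zero. Then $\lambda$ is identified, in this class, from the law of $(y_1,\dots,y_n)$.*

The two shocks may be correlated, and both may contain group effects.

### 4.3 Unknown Networks

Suppose now that members occupy labeled positions and that $y=Gy+\varepsilon$, where the $n\times n$ matrix $G$ is unknown.

**Proposition 6.** *Let $n\ge4$. Suppose that $G$ is nonnegative, with zero diagonal and row sums below one. Suppose that $\varepsilon_i=m_i+s_i\xi_i$ for unknown constants $m_i$ and $s_i>0$, where the $\xi_i$ are bounded and conditionally i.i.d. with $P(\xi_1\ne\xi_2)>0$. Then $G$ is identified, in this class, from the law of $y$.*

De Paula et al. (2025) recover $G$ from exogenous covariates, and Lacerda et al. (2008) recover cyclic systems from independent non-normal shocks. Our proof instead reads $G$ from the shape of the support, an idea used in bounded component analysis (Cruces, 2010; Erdogan, 2013). In those papers the convex hull of the sources' support is a box. Here it is an unknown union of cubes.

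## 5 Conclusion

In complete groups of equal size, peer effects and correlated effects have different implications for the joint distribution of the data. With at least three members, bounded group effects identify the endogenous effect, and a one-sided bound on the outcome identifies the contextual effects too. The tail condition and the minimal group size are both sharp.

These conclusions rely on linear best responses, on observing every member of a finite group, and on conditionally independent draws. They also show what it costs to leave sorting unspecified. The parameters remain identified, but no estimator is accurate in the worst case at realistic sample sizes. Conditions that can be examined in the data, such as those of Proposition 4(ii), restore polynomial rates.

## A Appendix: Proofs

### A.1 Two Lemmas

We write $\|\cdot\|$ for the maximum norm and $N(z,r)$ for the closed cube with center $z$ and radius $r$.

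**Lemma 1.** *Let $n\ge3$. Define $T$ on $(\mathbb R^p)^n$ by $(Tu)_i=u_i+\iota g'\sum_ju_j$, where $1+ng_1>0$. Let $\Lambda\ge2$ bound the operator norms of $T$ and $T^{-1}$. Suppose that $u$ is conditionally i.i.d. under $P$, that $Tu$ is conditionally i.i.d. under $\tilde P$, and that $P$ and $\tilde P$ differ by at most $\zeta\ge0$ on every event $\{u\in N(z,r)\}$. Suppose that, for some $R\ge1$, $h_0>0$ and $\pi>0$,*

$$P\big(\|u_1\|\le R,\ \|u_2\|\le R,\ |g'(u_1-u_2)|\ge(1+ng_1)h_0\big)\ge\pi.\tag{5}$$

*Then there is $C_0>0$, depending only on $(n,p,\Lambda,R,\pi)$, for which the following holds with $q_k=\exp(-C_05^k)$. For each integer $k\ge1$ with $\zeta\le q_k$, and each sign, there is $h$ of that sign with $|h|\ge h_0$ and*

$$P\big(\max_i\|u_i-kh\iota\|\le R+1\big)\ge q_k.$$

*Proof.* Let $[a,b]_j$ denote the configuration whose first $j$ members equal $b$ and whose other members equal $a$.

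**Step 1: Copying.** Let $A$ and $B$ be the cubes of radius $r$ around $a$ and $b$. For a conditionally i.i.d. vector with random distribution $F$, the cubes $N([a,b]_1,r)$ and $N([a,b]_2,r)$ have probabilities

$$\mathbb E\{F(B)F(A)^{n-1}\}\quad\text{and}\quad\mathbb E\{F(B)^2F(A)^{n-2}\}.$$

Since $n\ge3$, each integrand is at least the square of the other. By Jensen's inequality, each probability is at least the square of the other.

**Step 2: One cycle.** Put $s=g'\{na+2(b-a)\}$ and $h=g'(b-a)/(1+ng_1)$. Direct substitution gives

$$T[a,b]_2=[a+s\iota,b+s\iota]_2,\qquad T[a+h\iota,b+h\iota]_1=[a+s\iota,b+s\iota]_1.$$

Suppose that $P\{u\in N([a,b]_1,r)\}\ge m$ and $\zeta\le m^4/8$. By Step 1,

$$\tilde P\{u\in N([a,b]_2,r)\}\ge m^2-\zeta\ge m^2/2.$$

On this event, $Tu\in N([a+s\iota,b+s\iota]_2,\Lambda r)$. Applying Step 1 to $Tu$ gives

$$\tilde P\{Tu\in N([a+s\iota,b+s\iota]_1,\Lambda r)\}\ge m^4/4.$$

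Applying $T^{-1}$ and returning to $P$, we obtain

$$P\{u\in N([a+h\iota,b+h\iota]_1,\Lambda^2r)\}\ge m^4/4-\zeta\ge m^4/8.$$

The difference $b-a$ is unchanged, so the next cycle has the same $h$.

**Step 3: Iteration.** Let $r=\Lambda^{-2k}$. Cover $[-R,R]^{2p}$ by at most $(3R/r)^{2p}$ cubes of side $r$. One of them meets the event in (5) with probability at least $\pi(r/3R)^{2p}$. Hence there are $a,b$ with $\|a\|,\|b\|\le R$, $|h|\ge h_0$ and

$$\mathbb E\{F(A)F(B)\}\ge\pi(r/3R)^{2p}.$$

Exchanging $a$ and $b$ reverses the sign of $h$, so either sign is available. Since $F(B)F(A)^{n-1}\ge\{F(A)F(B)\}^{n-1}$, Jensen's inequality gives

$$P\{u\in N([a,b]_1,r)\}\ge m_0:=\{\pi(r/3R)^{2p}\}^{n-1}.$$

Set $m_j=2(m_0/2)^{4^j}$, so that $m_{j+1}=m_j^4/8$. As $\log(2/m_0)$ is at most a constant times $k$, and $k4^k\le2\cdot5^k$, we have $m_k\ge q_k$ for a suitable $C_0$. If $\zeta\le q_k$, Step 2 can be applied $k$ times. It ends with the cube of radius one around $[a+kh\iota,b+kh\iota]_1$, with probability at least $m_k$. ∎

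For an integrable $Z$ and $q\in(0,1)$, define the expected shortfall of $|Z|$ by

$$\mathrm{ES}_q(Z)=\sup\{\mathbb E(|Z|\chi)/q:\ 0\le\chi\le1,\ \mathbb E\chi=q\}.$$

This is a norm, and it is at most $\mathbb E|Z|/q$. Replacing $\chi$ by its conditional expectation shows that $\mathrm{ES}_q(Z)$ depends only on the law of $Z$ and does not increase under conditional expectation. Taking $\chi$ proportional to an indicator shows that

$$P(|Z|\ge z)\ge q\ \Longrightarrow\ \mathrm{ES}_q(Z)\ge z.\tag{6}$$

Jensen's inequality under the measure $\chi\,dP/q$ gives $\mathrm{ES}_q(Z)\le t^{-1}\log\log\{\mathbb E\exp(e^{t|Z|})/q\}$ for every $t>0$. Hence

$$Z\text{ nearly bounded}\ \Longrightarrow\ \mathrm{ES}_{q_k}(Z)=o(k).\tag{7}$$

**Lemma 2.** *Let $n\ge3$. Let $v_1,\dots,v_n$ be scalars, integrable under $P$ and $\tilde P$, and let $\tilde v_i=v_i+d\sum_jv_j$ with $1+nd>0$. Suppose that $v$ is conditionally i.i.d. under $P$, with conditional mean $m$, and that $\tilde v$ is conditionally i.i.d. under $\tilde P$, with conditional mean $\tilde m$. Put $V=\sum_{i\ge2}v_i$ and $\tilde V=\sum_{i\ge2}\tilde v_i$. Suppose that $\mathrm{ES}_q(V)$ and $\mathrm{ES}_q(\tilde V)$ each differ by at most $\Delta$ between $P$ and $\tilde P$. Then*

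$$d^2\,\mathrm{ES}^P_q(V)\le2(1+|d|)\big\{|d|\,\mathrm{ES}_q(m)+|d|\,\mathrm{ES}_q(\tilde m)+\Delta\big\}.$$

*Proof.* Let $\kappa=1+(n-1)d>0$. Under $P$,

$$\mathbb E(\tilde V\mid F,v_2,\dots,v_n)=\kappa V+(n-1)d\,m.$$

Therefore

$$\kappa\,\mathrm{ES}^P_q(V)\le\mathrm{ES}^P_q(\tilde V)+(n-1)|d|\,\mathrm{ES}_q(m).$$

The inverse transformation has the same form, with $\tilde d=-d/(1+nd)$ and $\tilde\kappa=(1+d)/(1+nd)>0$. So

$$\tilde\kappa\,\mathrm{ES}^{\tilde P}_q(\tilde V)\le\mathrm{ES}^{\tilde P}_q(V)+(n-1)|\tilde d|\,\mathrm{ES}_q(\tilde m).$$

Multiply the first inequality by $\tilde\kappa$ and insert the second:

$$(\kappa\tilde\kappa-1)\,\mathrm{ES}^P_q(V)\le(n-1)\{\tilde\kappa|d|\,\mathrm{ES}_q(m)+|\tilde d|\,\mathrm{ES}_q(\tilde m)\}+(1+\tilde\kappa)\Delta.$$

Finally, $\kappa\tilde\kappa-1=(n-1)d^2/(1+nd)$. Multiplying by $(1+nd)/(n-1)$ gives the result. ∎

### A.2 Proof of Proposition 1

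Take two equivalent structures, so that $P=\tilde P$ and $\zeta=\Delta=0$. Define $g$ by (4).

*Part (ii).* Suppose that $g\ne0$. Assumption 3(ii) gives (5) for some $R$, $h_0$ and $\pi$. By (3), on the event in the conclusion of Lemma 1,

$$|y_1-kh/(1-n\theta_1)|\le C,\tag{8}$$

with $C$ independent of $k$. Take $h>0$. By (6), $\mathrm{ES}_{q_k}\{\max(y_1,0)\}\ge kh_0/(1-n\theta_1)-C$ for every $k$. By (7), $\max(y_1,0)$ is not nearly bounded. Taking $h<0$ gives the same conclusion for $\max(-y_1,0)$. This contradicts the hypothesis.

*Part (i).* Suppose that $d:=g_1\ne0$. Put $v_i=g'u_i$ and $\tilde v_i=g'\tilde u_i$. By (4), $\tilde v_i=v_i+d\sum_jv_j$. Both vectors are conditionally i.i.d. Their conditional means are linear functions of $\mu$ and $\tilde\mu$, so they are nearly bounded. Assumption 3(ii) gives $P(v_1\ne v_2)>0$.

Apply Lemma 1 to $v$, with $p=1$ and with $d$ in place of $g$. Together with (6), it gives

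$$\mathrm{ES}_{q_k}(V)\ge(n-1)(kh_0-R-1)\quad\text{for every }k.\tag{9}$$

But Lemma 2 and (7) give $\mathrm{ES}_{q_k}(V)=o(k)$. Hence $g_1=0$, that is, $\lambda=\tilde\lambda$. ∎

### A.3 Proof of Proposition 2

In parts (i) and (ii), $g$ is the scalar in (4). It suffices to construct $u$ such that both $u$ and $\tilde u$ are conditionally i.i.d., and then to define the outcomes by (3). For $b\in\{0,1\}^n$, write $j=\sum_ib_i$.

*Part (i).* **Step 1.** We first show that if $\varphi''\ge4$ on $[0,n]$, then $b\mapsto e^{\varphi(j)}$ is a positive combination of i.i.d. Bernoulli laws. This is a finite version of the known fact that strongly log-convex sequences are moment sequences (Bisgaard and Sasvári, 2000).

Let $\ell_l$ be the tangent to $\varphi$ at $l\in\{0,\dots,n\}$, so that $\varphi(j)-\ell_l(j)\ge2(j-l)^2$. The matrix with entries $e^{\ell_l(j)-\varphi(j)}$ is then $I+E$, where $E\ge0$ has row sums at most $2\sum_{i\ge1}e^{-2i^2}<1/3$. By the Neumann series, the solution of $(I+E)c=\mathbf 1$ satisfies $\|c-\mathbf 1\|\le1/2$. Thus $e^{\varphi(j)}=\sum_lc_le^{\ell_l(j)}$ with $c_l>0$. Each term is proportional to an i.i.d. Bernoulli law.

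**Step 2.** Let $(M,B)\in\mathbb Z\times\{0,1\}^n$ have the law

$$P(M=m,B=b)\propto\exp\Big[-4\cosh\Big(\frac m{4n}\Big)\{1+j(n-j)\}\Big],\tag{10}$$

and let $J=\sum_iB_i$. For $\delta\in\{0,1\}$, the law of $B$ given $M+\delta J=m$ is proportional to $e^{\varphi(j)}$, where

$$\varphi(j)=-4\cosh\Big(\frac{m-\delta j}{4n}\Big)\{1+j(n-j)\}.$$

Differentiating twice and using $|\sinh|\le\cosh$ and $\cosh\ge1$, we obtain on $[0,n]$

$$\varphi''\ge4\Big(2-\frac12-\frac{1+n^2/4}{16n^2}\Big)\ge4.$$

By Step 1, $B$ is conditionally i.i.d. given $M$, and also given $M+J$. For $\sigma>0$, set

$$u_i=\sigma\Big(B_i+\frac{gM}{1+ng}\Big),\qquad\text{so that}\qquad\tilde u_i=\sigma\{B_i+g(M+J)\}.\tag{11}$$

Both vectors are conditionally i.i.d., and $P(u_1\ne u_2)>0$. From (10),

$$P(M=m)\le C\exp\big(-2e^{|m|/4n}\big).\tag{12}$$

The outcome and both group effects are at most $C\sigma(1+|M|)$ in absolute value. They therefore satisfy the required moment condition when $\sigma$ is small.

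*Part (ii).* Let $a=g/(1+2g)$ and $a'=(1+g)/(1+2g)$. Give $u$ probability $1/6$ at each point of $\{0,1\}^2$ and at each of $(a,a)$ and $(a',a')$. Then $\tilde u$ has probability $1/6$ at each point of $\{g,1+g\}^2$ and at each of $(0,0)$ and $(1+2g,1+2g)$. Each law is a mixture of one two-point i.i.d. law and two degenerate ones.

*Part (iii).* **Step 1.** Let $\mathcal F$ be the set of finitely supported laws on $\mathbb R$ with first absolute moment at most one. Write $f^s$ for the translate of $f$ by $s$. For $f\in\mathcal F$ and $|s|>1$, the laws

$$f_{s,l}=(1-t_l)\delta_0+t_lf^s,\qquad t_l=\frac l{2n|s|},\quad l=0,\dots,n,$$

belong to $\mathcal F$. The product measure $\{(1-t)\delta_0+tf^s\}^{\otimes n}$ is a polynomial of degree at most $n$ in $t$. Lagrange interpolation at $t=1$ gives

$$(f^s)^{\otimes n}=\sum_lc_l(s)\,f_{s,l}^{\otimes n},\qquad|c_l(s)|\le(2n|s|)^n.\tag{13}$$

Fix $\rho\in(0,1)$, to be chosen in Step 2. For $a>0$, define a linear map on discrete measures on $\mathcal F$ by

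$$\mathcal N\delta_f=4\sum_{|m|>1/a}\rho^{|m|}\sum_l|c_l(am)|\,\delta_{f_{am,l}},$$

where $m$ runs over the integers. By (13), we can take $a$ so small that $\mathcal N$ at least halves total mass. For a nondegenerate $f_*\in\mathcal F$, the measure $\nu=\sum_{r\ge0}\mathcal N^r\delta_{f_*}$ is then finite and satisfies $\nu\ge\mathcal N\nu$.

For weights with $\rho^{|m|}/2\le\omega(m)\le2\rho^{|m|}$, put

$$Q_\omega=\sum_{m\in\mathbb Z}\omega(m)\int(f^{am})^{\otimes n}\,d\nu(f).$$

We claim that $Q_\omega$ is a positive combination of i.i.d. laws whose first absolute moments are at most two. The terms with $|am|\le1$ already have this form. Substituting (13) in the other terms gives a signed combination over $\mathcal F$, with negative part at most $\mathcal N\nu/2$. The term $m=0$ absorbs this negative part, because $\omega(0)\nu\ge\mathcal N\nu/2$.

**Step 2.** Let $\beta_0,\dots,\beta_n$ be the i.i.d. Bernoulli laws on $\{0,1\}^n$ with success probabilities $(l+1)/(n+2)$. They form a basis for the functions of $j$. Put $\beta=\sum_l\beta_l$ and $\omega_*(m)=\rho^{|m|}$, and let $(x,y)$ have law proportional to $\beta\otimes Q_{\omega_*}$. By Step 1, this is a structure with $\psi=0$ and bounded group effects. Assumption 3 holds because $x$ and $y$ are independent and both vary within groups.

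Now take $\tilde\lambda=0$ and $\tilde\gamma=-(n-1)a$. The first coordinate of $\tilde u_i$ is $y_i+a\sum_lx_l$. On $\{x=b\}$, the vector of these coordinates has law proportional to

$$\sum_m\rho^{|m-j|}\beta(b)\int(f^{am})^{\otimes n}\,d\nu(f).$$

Expand $\rho^{|m-j|}\beta(b)=\sum_l\omega_l(m)\beta_l(b)$. Since $\rho^{|m-j|-|m|}\in[\rho^n,\rho^{-n}]$, choosing $\rho$ close to one puts every ratio $\omega_l(m)/\rho^{|m|}$ in $[1/2,2]$. The law of $\tilde u$ is then proportional to $\sum_l\beta_l\otimes Q_{\omega_l}$. By Step 1, it is conditionally i.i.d. with bounded group effects. ∎

### A.4 Proof of Proposition 3

Constants $c,C>0$ depend only on the class and may change from line to line. Let $P$ be the true law, $\hat P$ the empirical law, and $\tilde P$ the law of the selected structure.

We use the following form of the Vapnik–Chervonenkis inequality (Devroye and Lugosi, 2001, Chapters 3–4). For a class of sets of finite VC dimension $v$, the expected largest deviation between empirical and true probabilities is at most a universal constant times $\sqrt{v/S}$. The sets defining $D$ have finite VC dimension, so

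$$D(P,\tilde P)\le2D(\hat P,P)+1/S,\qquad\mathbb E\,D(\hat P,P)\le CS^{-1/2}.\tag{14}$$

With probability at least $1-CS^{-1/4}$, we thus have $D(P,\tilde P)\le\zeta:=S^{-1/4}$. We work on this event.

**Step 1: Uniform constants.** On $\mathcal M$ we have

$$|g|\le C,\qquad c\le1+ng_1\le C,\qquad|\psi-\tilde\psi|\le C|g|,\qquad|\lambda-\tilde\lambda|\le C|g_1|.$$

The second moments of $u$ and $\tilde u$ are at most $C$ under both laws. Suppose that $g\ne0$, since otherwise there is nothing to prove. The Paley–Zygmund inequality gives

$$P\{|g'(u_1-u_2)|\ge\tau|g|/2\}\ge\tau^2/(16L^2).$$

With Markov's inequality, this yields (5) with $h_0=c|g|$ and with $R,\pi$ depending only on the class. If $d:=g_1\ne0$, it also yields (5) for the scalars $v_i=g'u_i/|g|$, with $d$ in place of $g$ and $h_0=c|d|$. Cubes in $u$ or in $v$ are among the sets defining $D$.

Take $C_0$ large enough for both applications of Lemma 1, and let $k$ be the largest integer with $q_k\ge\zeta^{1/4}$. For large $S$, we have $k\ge c\log\log S$.

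**Step 2: Part (ii).** The event in Lemma 1 has positive probability, and $|y_1|\le L$. So (8) gives $k|g|\le C$, which proves (ii).

**Step 3: Part (i).** The distribution functions of $V$ under $P$ and $\tilde P$ differ at any point $z$ by at most $\min(\zeta,C/z^2)$. The integral of this bound is at most $C\sqrt\zeta$, so the quantile coupling of the two laws has $L^1$ distance at most $C\sqrt\zeta$. The same is true for $\tilde V$. Lemma 2 therefore applies with $\Delta=C\sqrt\zeta/q_k\le C\zeta^{1/4}$.

The conditional means are bounded by $C$. Combining Lemma 2 with (9) gives

$$d^2(ck|d|-C)\le C|d|+C\zeta^{1/4}.$$

Since $|d|\le C$, it follows that $k|d|^3\le C(|d|+\zeta^{1/4})$. So either $|d|\le\zeta^{1/4}$ or $kd^2\le2C$. This proves (i).

**Step 4: Part (iii).** Let $k=n+\lceil4n\log(2\log S)\rceil$. Take $\lambda=0$ and $\tilde\lambda=-(n-1)/(k+1)$, so that $g=1/k$ in the model without covariates. Use (10) and (11) with $\sigma=1$, which gives $y_i=B_i+M/(k+n)$.

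Let $P_1$ be the law of $y$ given $|M|\le k$, and let $P_2$ be its law given $|M+J|\le k$. Then $u$ is conditionally i.i.d. under $P_1$, and $\tilde u$ is conditionally i.i.d. under $P_2$. Under both laws $|y_i|\le2$, and $\mathbb E|y_1-y_2|$ tends to $P(B_1\ne B_2)>0$. If $K>0$, append independent random signs as covariates and set $\gamma=\tilde\gamma=0$. For suitable $L$ and $\tau$ and large $S$, both structures lie in $\mathcal M_b$.

Both conditioning events contain $\{|M|\le k-n\}$. By (12), the total variation distance between $P_1$ and $P_2$ is at most

$$C\exp\big(-e^{(k-n)/4n}\big)\le CS^{-2}.$$

The laws of samples of size $S$ are therefore within $C/S$ of each other. Under at least one of them, any estimator errs by at least $|\lambda-\tilde\lambda|/2\ge c/\log\log S$ with probability at least $(1-C/S)/2$. ∎

### A.5 Proof of Proposition 4

Let $H=\mathbf 1\{w_1-w_2\in A\}-P(w_1-w_2\in A)$, and let $H^*$ be the same function of $w_3-w_4$. Under any structure,

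$$\mathbb E(HH^*)=\mathbb E\{\mathbb E(H\mid F)^2\}.\tag{15}$$

*Part (i).* Under the true law, $\mathbb E(HH^*)=0$ for every Borel set $A$. In an equivalent structure, (15) gives $\mathbb E(H\mid\tilde F)=0$. So $y_1-y_2$ is independent of $\tilde u_3$. Up to a positive factor, these two variables are

$$\xi_1-\xi_2\qquad\text{and}\qquad(1+ng)\alpha+\xi_3+g\sum_j\xi_j.$$

The Darmois–Skitovich theorem states that if two linear forms in independent variables are independent, then every variable with a nonzero coefficient in both is normal (Kagan et al., 1973, Theorem 3.1.1). Hence $g\ne0$ implies that $\xi_1$ is normal.

Conversely, let $\xi_i$ be normal with variance $\sigma^2$, and take any $\tilde\lambda\in(-1,\lambda)$, so that $g>0$. The variables $\xi_i+g\sum_j\xi_j$ are jointly normal, with equal means and covariance matrix $\sigma^2\{I+(2g+ng^2)\mathbf 1\mathbf 1'\}$. They are therefore conditionally i.i.d., and they remain so after adding $(1+ng)\alpha$.

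*Part (ii).* As $A$ ranges over closed rectangles, the vectors $\mathbb E(H\bar w_{-3})$ span $\mathbb R^p$. Otherwise $\mathbb E(c'\bar w_{-3}\mid w_1-w_2)$ would be constant for some $c\ne0$. Fix $p$ rectangles that give a basis.

For each of them, (15) gives $\mathbb E(H\mid F)=0$, so that

$$\mathbb E\{H(y_3-\psi'\bar w_{-3})\}=0.$$

Let $\tilde P$ be the law of the selected structure, and put $\zeta=D(P,\tilde P)$. Then $\tilde{\mathbb E}(HH^*)\le3\zeta$. By (15), conditional independence and the Cauchy–Schwarz inequality,

$$\big|\tilde{\mathbb E}\{H(y_3-\hat\psi'\bar w_{-3})\}\big|\le C\sqrt\zeta.$$

Replacing $\tilde{\mathbb E}$ by $\mathbb E$, with $\hat\psi$ held fixed, changes this expectation by at most $C\sqrt\zeta$. To see this, write it as an integral of probabilities of sets in the class defining $D$, and bound their differences by $\min(\zeta,C/z^2)$ as before. Subtracting the two moment conditions gives $|\hat\psi-\psi|\le C\sqrt\zeta$. By (14), $\zeta=O_p(S^{-1/2})$. ∎

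### A.6 Proof of Proposition 5

By (3), $e_i=u_i+d\sum_ju_j$, where $u_i$ is a positive multiple of $\varepsilon_i$ and $d=\lambda/\{(n-1)(1-\lambda)\}$ is strictly increasing in $\lambda$. Rescale $A_F$ so that it is the support of $u_i$, and write $\sigma_A(z)=\sup_{a\in A}za$. If $\sum_it_i=1$, the essential supremum of $t'y$ given $F$ is

$$\sum_i\{\sigma_{A_F}(t_i+d)+\sigma_{B_F}(t_i)\}.\tag{16}$$

The essential supremum of (16) over $F$ is the essential supremum of $t'y$. It is finite and determined by the law of $y$.

Suppose that two equivalent structures have $d\ne\tilde d$. We may label them so that $d\ne0$. Take

$$t(s)=(-d+s,\ -d-s,\ 1+2d,\ 0,\dots,0),\qquad0\le s<\min(|d|,|d-\tilde d|).$$

Each function $\sigma_A$ is linear on either side of zero, and $\sigma_A(s)+\sigma_A(-s)=s\operatorname{diam}A$. Under the second structure, (16) is therefore constant in $s$ for every $F$. Under the first, it increases by $s\operatorname{diam}A_F$, and the diameter is bounded away from zero. The essential supremum of $t(s)'y$ cannot be both constant and strictly increasing in $s$. ∎

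### A.7 Proof of Proposition 6

**Step 1: The convex support.** Let $\mathcal K$ be the convex hull of the support of $\xi$. Suppose that $z$ is in the support, and take a neighborhood of each of its entries. With positive probability, $F$ gives positive mass to all these neighborhoods. Hence the support contains every vector whose entries are taken from those of $z$.

These copying operations are linear, so they also preserve $\mathcal K$. Thus $z\in\mathcal K$ implies $[\min_iz_i,\max_iz_i]^n\subset\mathcal K$. It follows that $\mathcal K$ is the union of the cubes $[a,b]^n$ over the compact convex set

$$\mathcal C=\{(a,b):a\le b,\ [a,b]^n\subset\mathcal K\},$$

which contains a point with $b>a$.

For $t\ne0$, let $t^+=\sum_i\max(t_i,0)$ and $t^-=\sum_i\max(-t_i,0)$. Let $\mathcal C(t)$ be the set of maximizers of $t^+b-t^-a$ over $\mathcal C$. The maximizers of $t'z$ over $\mathcal K$ are the vectors such that, for some $(a,b)\in\mathcal C(t)$,

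$$z_i=b\ \text{ if }t_i>0,\qquad z_i=a\ \text{ if }t_i<0,\qquad z_i\in[a,b]\ \text{ if }t_i=0.$$

Call this set of maximizers an *edge* when it has dimension one.

**Step 2: Counting edges.** When $t^+/t^-$ is close to one, compactness implies that every point of $\mathcal C(t)$ has $b>a$. For all but countably many values of this ratio, $\mathcal C(t)$ is a single point. Fix a ratio with both properties. Set $t_j=0$, and give the other coordinates any nonconstant pattern of strict signs. This produces $2^{n-1}-2\ge6$ distinct edges parallel to the $j$th coordinate axis.

Now consider an edge that is parallel neither to an axis nor to $\mathbf 1$. The set $\mathcal C(t)$ must contain a point with $b>a$, and $t$ must have entries of both signs, since otherwise the edge would lie on the diagonal. Also, $t$ has no zero entry, since otherwise the edge would be parallel to an axis. The edge is therefore the image of the segment $\mathcal C(t)$ under $(a,b)\mapsto b\mathbf 1_I+a\mathbf 1_{I^c}$, where $I=\{i:t_i>0\}$.

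The direction of this edge determines $I$ up to complementation. Given $I$, it determines the direction of $\mathcal C(t)$. A planar convex set has at most two edges in any direction, so $\mathcal K$ has at most four edges in this direction. The directions shared by at least five edges are thus the $n$ axes and possibly $\mathbf 1$.

**Step 3: Recovering $G$.** The convex hull of the support of $y$ is a translate of $(I-G)^{-1}\operatorname{diag}(s)\mathcal K$. The directions shared by at least five of its edges are the columns of $(I-G)^{-1}$ and possibly $(I-G)^{-1}s$. All can be oriented into the nonnegative orthant, and the last is a positive combination of the others. The columns are therefore the extreme rays of the cone that these directions generate.

This identifies the columns of $(I-G)^{-1}$, and hence the rows of $I-G$, up to order and positive scale. The entry of largest absolute value in row $i$ of $I-G$ is in position $i$ and equals one. This fixes both the order and the scale. ∎
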